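\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\defi}{\stackrel{\text{def}}{=}}

\begin{document}

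\begin{center}
{\large \bf WHICH SMALL PERTURBATIONS MAKE\\ A NONHIERARCHICAL SPIN GLASS ULTRAMETRIC?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a necessary and sufficient condition for a small perturbation, Gaussian or not, to turn the extremal process of a nonhierarchical GREM into a Derrida-Ruelle cascade. Wherever the original Hamiltonian decouples, the perturbation must raise the ground state energy by unboundedly more than its own typical value. The same criterion decides ultrametricity at every temperature. A Gaussian perturbation satisfies it exactly when its variance diverges, at any speed. Thus the order $\log N$, which Arguin and Kistler proved sufficient in one example and expected to be optimal, is not needed. We identify the limit when the variance stays bounded, and we find non-Gaussian perturbations of vanishing variance which produce ultrametricity.
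\end{abstract}

\section{Introduction}

Panchenko \cite{panchenko} proved that the extended Ghirlanda-Guerra identities (EGGI) imply ultrametricity. The usual way to obtain these identities is to add a perturbation whose variance is a power of the size $N$ of the system, and to average over its parameters \cite{book}. For the mixed even $p$-spin models, Aronow and Lopatto \cite{aronow} have recently shown that no perturbation is needed. In other systems, however, it is the perturbation that creates the ultrametricity.

This can be seen in the nonhierarchical versions of the GREM due to Bolthausen and Kistler. Their free energy is always that of a GREM \cite{bokis}. Their Gibbs measure is ultrametric under certain irreducibility conditions, and may fail to be so otherwise \cite{bokis_two}. Arguin and Kistler \cite{ak} considered the sum of two independent REMs of different variances, which is not ultrametric. They proved that an i.i.d.\ Gaussian perturbation whose variance is a large enough multiple of $\log N$ makes the extremal process converge to a Derrida-Ruelle cascade. In the remark following their main lemma, they predicted that a variance $o(\log N)$ would not suffice. We know of no later improvement of their bound.

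In this note we settle the problem for all the models of \cite{bokis}, including those with critical subsets, and for perturbations of arbitrary law.
\begin{itemize}
\item Theorem \ref{criterion} gives an exact criterion, for the extremal process and for the Gibbs measure at every temperature.
\item In the Gaussian case the criterion is divergence of the variance (Corollary \ref{gaussian}). This disproves the prediction of \cite{ak}. For other laws the variance may even tend to zero (Remark \ref{sparse}).
\item Theorem \ref{limit} identifies the limit, ultrametric or not, for a class of laws which covers the whole Gaussian range.
\end{itemize}

The proofs in \cite{bokis_two,ak} count pairs of extremal configurations, which requires sharp Gaussian asymptotics. We use moment estimates only on the exponential scale. Finer information comes from integration by parts in the manner of Ghirlanda and Guerra \cite{gg}, without averaging as in \cite{chatterjee}, and under a tilt by a power of the partition function as in \cite{talagrand}. The central step is Lemma \ref{suppression}: a configuration which carries an unlikely value of some field cannot share only a part of the coordinates of that field with another extremal configuration.

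\section{General Setting}\label{setting}

Let $I=\{1,\dots,n\}$, and let $M_i=M_i(N)$ be integers with $N^{-1}\log M_i\to\gamma_i\in(0,\infty)$. For $D\subset I$ put $\Sigma_D=\prod_{i\in D}\{1,\dots,M_i\}$, and write $\s_D$ for the projection of $\s\in\Sigma_I$ on $\Sigma_D$. The Hamiltonian of \cite{bokis} is
\[
X_\s\defi\sum_{\emptyset\ne J\subset I}X^J_{\s_J},
\]
where the $X^J_\rho$, $\rho\in\Sigma_J$, are independent centered Gaussians of variance $a_JN\ge0$. We assume that the sets in $\cP=\{J:a_J>0\}$ cover $I$. Put
\[
\gamma(D)=\sum_{i\in D}\gamma_i,\qquad \alpha(D)=\sum_{J\subset D}a_J,\qquad q(\s,\tau)=\{i:\s_i=\tau_i\}.
\]
We call $q(\s,\tau)$ the {\it agreement set}; the overlap is $\alpha(q(\s,\tau))$. For replicas $\s^1,\s^2,\dots$ we write $q_{ll'}=q(\s^l,\s^{l'})$. A sequence of random measures $\G_N$ on $\Sigma_I$ is {\it ultrametric in the limit} if
\[
\E\G_N^{\otimes3}\Big(\alpha(q_{23})\ge\min\{\alpha(q_{12}),\alpha(q_{13})\}\Big)\to1 .
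\]

The free energy is governed by a chain $\emptyset=A_0\subsetneq\dots\subsetneq A_K=I$ \cite{bokis}. Given $A_{j-1}$, set
\[
\frac{\beta_j^2}{2}=\min_{A\supsetneq A_{j-1}}\frac{\gamma(A)-\gamma(A_{j-1})}{\alpha(A)-\alpha(A_{j-1})},
\]
and let $A_j$ be the largest minimizer, which exists because $\alpha$ is supermodular. Then $0<\beta_1<\dots<\beta_K<\infty$, and we set $\beta_0=0$, $\beta_{K+1}=\infty$. We call $B_j=A_j\setminus A_{j-1}$ the $j$-th {\it level}. The level of a set $J$ is the least $j$ with $J\subset A_j$.

\begin{df}[Cuts]
A {\em cut} of level $j$ is a pair $\{D,D'\}$ which is either a partition of $B_j$ into two nonempty sets or, for $j\ge2$, the pair $\{B_{j-1},B_j\}$. The sets which {\em cross} it form the family
\[
\cQ=\{J\subset A_j:\ J\cap D\ne\emptyset,\ J\cap D'\ne\emptyset\}.
\]
The cut is {\em open} if $\cQ\cap\cP=\emptyset$.
\end{df}

The irreducible models of \cite{bokis_two} have no open cut.

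We now describe the limiting objects. Let $\cC$ be a partition of $I$ into {\it classes}, each contained in a level, and put $\beta_C=\beta_j$ for $C\subset B_j$. Let $\prec$ be a strict partial order on $\cC$ such that $C'\prec C$ implies $\beta_{C'}<\beta_C$. For $\bi\in\N^{\cC}$, write $\bi_{\prec C}$ for its restriction to the classes $C'\prec C$, and similarly $\bi_{\preceq C}$. For each $C$ and each value $\boldsymbol u$ of $\bi_{\prec C}$, take an independent Poisson process $\xi^C_{\boldsymbol u,1}>\xi^C_{\boldsymbol u,2}>\cdots$ of density $\beta_Ce^{-\beta_Ct}dt$. Set
\begin{equation}\label{cascade}
\xi_\bi\defi\sum_{C\in\cC}\xi^C_{\bi_{\prec C},\,i_C},\qquad
q(\bi,\bi')\defi\bigcup\{C:\ \bi_{\preceq C}=\bi'_{\preceq C}\}.
\end{equation}
When $\cC$ is the chain $B_1\prec\dots\prec B_K$, this is the {\it Derrida-Ruelle cascade} \cite{ruelle}. Its agreement sets are $A_0,\dots,A_K$.

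\begin{df}[Extremal process]
Let $\s^{(1)},\s^{(2)},\dots$ be the configurations in decreasing order of a Hamiltonian $H$. The extremal process of $H$ {\em converges} to a family $(\xi_\bi)$ with agreement sets $q(\bi,\bi')$ if, for some deterministic $m_N$, the finite-dimensional distributions of
\[
\big(H_{\s^{(l)}}-m_N,\ q(\s^{(l)},\s^{(l')})\big)_{l,l'\ge1}
\]
converge to those of the corresponding ranked array of $(\xi_\bi)$.
\end{df}

This implies the convergence of the marked point process of pairs used in \cite{bokis_two,ak}.

\section{Perturbations of Nonhierarchical Spin Glasses}

\subsection{The Perturbed Hamiltonian}

For each nonempty $J\subset I$, let $Y^J_\rho$, $\rho\in\Sigma_J$, be i.i.d.\ copies of a real random variable $Y^J$ whose law may depend on $N$. These fields are independent of each other and of $X$, and any of them may vanish.

\begin{ass}\label{small}
For all $J$ and $\theta>0$, $\ \log\E e^{\theta|Y^J|}=o(N)$.
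\end{ass}

This is assumed throughout. For a centered Gaussian it says that the variance is $o(N)$. The perturbed Hamiltonian is
\[
H_\s\defi\sum_JW^J_{\s_J},\qquad W^J\defi X^J+Y^J,
\]
and its Gibbs measure $\G_{\beta,N}(\s)$ is proportional to $e^{\beta H_\s}$. A union bound gives $\max_\rho|Y^J_\rho|/N\to0$ in probability, so the limiting free energy is unchanged.

\subsection{The Criterion}

Consider an open cut. Let $d_N(\cQ)$ be the amount by which the median of $\max_\s H_\s$ decreases when the fields $Y^J$, $J\in\cQ$, are erased. We say that the cut is {\it bridged} if
\begin{equation}\label{bridged}
d_N(\cQ)-\sum_{J\in\cQ}Y^J\longrightarrow+\infty\qquad\text{in probability},
\end{equation}
where the $Y^J$ are independent.

\begin{thm}\label{criterion}
Let $1\le k\le K$, and let $\beta\in(\beta_k,\beta_{k+1}]$ be finite. The following are equivalent.
\begin{enumerate}
\item[(i)] Every open cut of level at most $k$ is bridged.
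\item[(ii)] $\G_{\beta,N}$ is ultrametric in the limit.
\item[(iii)] Under $\E\G_{\beta,N}^{\otimes\infty}$, the array $(q_{ll'})_{l\ne l'}$ converges in law to that of indices sampled from the Derrida-Ruelle cascade on $B_1\prec\dots\prec B_k$, with weights proportional to $e^{\beta\xi_\bi}$.
\end{enumerate}
For $k=K$ they are also equivalent to:
\begin{enumerate}
\item[(iv)] The extremal process of $H$ converges to the Derrida-Ruelle cascade.
\end{enumerate}
For $0<\beta\le\beta_1$ one has $\E\G_{\beta,N}^{\otimes2}(q_{12}=\emptyset)\to1$, whatever the perturbation.
\end{thm}

In the terminology of \cite{ak}, the partial Parisi picture thus always implies the full one. Cascades satisfy the EGGI \cite{bk}, and the EGGI imply ultrametricity \cite{panchenko}. Hence (i)--(iii) are also equivalent to the EGGI for all limit points.

\subsection{Strong and Weak Perturbations}

Condition \eqref{bridged} can usually be read off the laws of the $Y^J$.

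\begin{df}
Let $J\notin\cP$ have level $j$. The field $Y^J$ is {\em strong} if, for some $0<\theta<\beta_j$,
\[
e^{\theta Y^J}/\,\E e^{\theta Y^J}\to0\quad\text{in probability}.
\]
It is {\em weak} if there are constants $\ell^J_N$ and $\theta>\beta_j$ such that $\E e^{\theta(Y^J-\ell^J_N)}$ is bounded and $Y^J-\ell^J_N$ converges in law to a variable $U^J\in[-\infty,\infty)$ with $\prob(U^J>-\infty)>0$.
\end{df}

A centered Gaussian field is strong if its variance tends to infinity, and weak if its variance has a finite limit.

\begin{cor}[Sharp threshold]\label{gaussian}
The statements of Theorem \ref{criterion} hold if every open cut of level at most $k$ is crossed by a strong field. They fail if one such cut is crossed only by weak fields. If the $Y^J$ are centered Gaussians of variances $v^J_N=o(N)$, they hold if and only if
\[
\sum_{J\in\cQ}v^J_N\to\infty\quad\text{for every open cut of level at most }k.
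\]
\end{cor}

\begin{rem}\label{sparse}
Let $y_N\to\infty$ with $y_N=o(N)$. Let $Y^J$ equal $y_N$ with probability $e^{-\lambda y_N}$, and $0$ otherwise. For $0<\lambda<\theta<\beta_j$ we have $\E e^{\theta Y^J}\to\infty$, so this field is strong, although all its moments tend to zero.
\end{rem}

Suppose now that each $Y^J$ with $J\notin\cP$ is strong or weak. Call $J$ {\it active} if $J\in\cP$ or $Y^J$ is strong. Partition each $B_j$ as finely as possible so that, for every active $J$ of level $j$, the set $J\cap B_j$ lies in a single class $C(J)$. Let $\prec$ be generated by the relations $C'\prec C(J)$, where $J$ is active and meets $C'\ne C(J)$. For weak $J$, let $\bar J$ be the set of classes $C'$ such that $C'\preceq C$ for some class $C$ meeting $J$.

\begin{thm}\label{limit}
If each $Y^J$ with $J\notin\cP$ is strong or weak, the extremal process of $H$ converges to
\begin{equation}\label{decorated}
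\zeta_\bi\defi\xi_\bi+\sum_{J\ \mathrm{weak}}U^J_{\bi_{\bar J}},
\end{equation}
with $\xi$ and the agreement sets given by \eqref{cascade}. Here the $U^J_{\boldsymbol u}$ are copies of $U^J$, independent of each other and of $\xi$. For $\beta>\beta_K$ the convergence holds jointly with that of $\sum_\s e^{\beta(H_\s-m_N)}$ to $\sum_\bi e^{\beta\zeta_\bi}\in(0,\infty)$, so the Gibbs weights converge too. For $\beta_k<\beta\le\beta_{k+1}$, the array $(q_{ll'})_{l\ne l'}$ converges to the one obtained in this way from the model restricted to $A_k$.
\end{thm}

\subsection{The Example of Arguin and Kistler}

Take $n=2$, $M_1=M_2=2^{N/2}$ and
\[
H_\s=X^{\{1\}}_{\s_1}+X^{\{2\}}_{\s_2}+Y_{\s_1,\s_2},
\]
where the first two fields have variances $a_1N\ge a_2N>0$. The only cut is $\{\{1\},\{2\}\}$, and it is open. Write $\beta_l=\sqrt{\log2/a_l}$, and let
\[
m(s)=\sqrt{sN\log2}-\frac12\sqrt{\frac{s}{N\log2}}\,\log(2\pi N\log2).
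\]

\begin{cor}\label{example}
Let $Y$ be centered Gaussian of variance $v_N=o(N)$, and put $m_N=m(a_1N)+m(a_2N+v_N)$.
\begin{enumerate}
\item[(a)] If $a_1>a_2$ and $v_N\to\infty$, the extremal process centered at $m_N$ converges to the two-level Derrida-Ruelle cascade.
\item[(b)] If $v_N\to v<\infty$, the extremal process centered at $m_N$ converges to
\[
\xi^1_{i_1}+\xi^2_{i_2}+\sqrt v\,g_{i_1i_2}-\beta_2v/2 ,
\]
where $\xi^l$ is Poisson of density $\beta_le^{-\beta_lt}dt$, the $g_{i_1i_2}$ are standard Gaussians, and all are independent. For $\beta>\beta_2$ ultrametricity fails.
\item[(c)] If $a_1=a_2$ and $v_N\to\infty$, the suitably centered extremal process converges to that of a REM.
\end{enumerate}
\end{cor}

Part (a) removes the growth assumption from the main theorem of \cite{ak}. The transition in (b) is of the kind found by H\"usler and Reiss \cite{hr} for maxima of strongly correlated Gaussian vectors.

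Two points are not addressed here. In a general model the centering is obtained as a sum of quantiles, and we do not expand it. Also, for laws which are neither strong nor weak, Theorem \ref{criterion} decides whether the limit is a Derrida-Ruelle cascade, but we do not describe the other possible limits.

\section{Proofs}

We write ``whp'' for ``with probability tending to one''. Positive random variables are {\it bounded below in probability} if their inverses are tight. All estimates are for large $N$, and all statements hold equally along subsequences.

\subsection{Blocks}

A {\it block} is a perturbed model $H_\s=\sum_JW^J_{\s_J}$ on a set $C$ of coordinates, in which several independent fields may have the same set $J$. A field is {\it macroscopic} if $a_J>0$, and we require at least one such field. Blocks arise by selecting fields that meet $C$ and freezing the coordinates outside $C$. Their law does not depend on the frozen values.

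For a block put $s_b(D)=\gamma(D)-b^2\alpha(D)/2$, $D\subset C$. We consider two regimes:
\[
\text{(L)}\quad s_b\ge0,\ \ s_b(C)=0,\ \ \beta>b;\qquad\qquad
\text{(H)}\quad s_b\ge0,\ \ \beta=b .
\]
The {\it $j$-th level block} has coordinates $B_j$ and consists of the fields of level $j$. By the definition of $\beta_j$, it is in regime (L) with $b=\beta_j$ when $\beta>\beta_j$.

Until Section \ref{gluing} we work with one block. Let $x=b/\beta$, let $Z$ and $\G$ be its partition function and Gibbs measure, and let $\G^J$ and $\G^i$ be the marginals of $\G$. Write $\s=\s^1$ and $q=q_{12}$. For $0\le\kappa<x$ define
\[
d\prob_\kappa=\frac{Z^\kappa}{\E Z^\kappa}\,d\prob,\qquad \bP_\kappa=\E_\kappa\G^{\otimes\infty},\qquad\bP=\bP_0 .
\]
Let $J$ be macroscopic, and let $\partial$ be the derivative in $X^J_{\s_J}$. For a function $\Phi$ of $r$ replicas and of the disorder, Gaussian integration by parts gives
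\begin{equation}\label{ibp}
\bE_\kappa\Big[\Phi\frac{X^J_{\s_J}}{a_JN}\Big]=\bE_\kappa\partial\Phi+\beta\,\bE_\kappa\Big[\Phi\Big(\sum_{l=1}^r\one\{\s^l_J=\s_J\}-(r-\kappa)\G^J(\s_J)\Big)\Big].
\end{equation}

\begin{lem}\label{macro}
In both regimes, for $0\le\kappa<x$:
\begin{enumerate}
\item[(a)] $\bE_\kappa|X^J_{\s_J}/(a_JN)-b|\to0$ for every macroscopic $J$.
\item[(b)] There are $c>0$ and macroscopic fields $J_i$, $i\in C$, such that
\[
\prob_\kappa\big(\G^{\otimes2}(i\in q,\ J_i\not\subset q)>e^{-cN}\big)\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=\gamma(C)+b^2\alpha(C)/2$. In both regimes $F=x(s_b(C)+\beta b\alpha(C))$.

For $0<b'<b$ and $\ep>0$, count the $\s$ with $X^J_{\s_J}\ge b'a_JN$ and $Y^J_{\s_J}\ge-\ep N$ for all $J$. The mean of this count is $e^{Ns_{b'}(C)+o(N)}$. Sorting pairs by their agreement set, we see that its variance divided by its squared mean is at most $\sum_{D\ne\emptyset}e^{-Ns_{b'}(D)+o(N)}$. This tends to zero, since $s_{b'}(D)>0$ for $D\neq\emptyset$. Letting $b'\uparrow b$, we conclude that $Z^x\ge e^{N(F-\ep)}$ whp, for every $\ep>0$.

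Consequently, for random variables $V\ge0$,
\begin{equation}\label{principle}
\E V\le e^{N(F-3\ep)}\quad\Longrightarrow\quad\prob_\kappa(V>e^{-\ep N}Z^x)\to0 .
\end{equation}
Indeed, let $z^x=e^{N(F-\ep)}$. Then $\prob_\kappa(Z<z)\le\prob(Z<z)\to0$. Also $\E Z^\kappa\ge z^\kappa/2$, so that $\E_\kappa[VZ^{-x};Z\ge z]\le2z^{-x}\E V\le 2e^{-2\ep N}$.

Call $\s$ typical if $|X^J_{\s_J}-ba_JN|\le\eta N$ for all $J$. Let $V_1$ be the sum of $e^{bH_\s}$ over the atypical $\s$. By Assumption \ref{small}, $\E V_1\le e^{N(F-\const\,\eta^2+o(1))}$. Since $x\le1$, we have $\G(\text{atypical})^x\le V_1/Z^x$, which is exponentially small by \eqref{principle}. This gives convergence in probability in (a). Taking $\Phi=X^J_{\s_J}/(a_JN)$ in \eqref{ibp} gives $\bE_\kappa\Phi^2\le(a_JN)^{-1}+\beta\bE_\kappa|\Phi|$. So $\Phi$ is bounded in $L^2$, and (a) follows.

Let $V_2^2$ be the sum of $e^{b(H_\s+H_\tau)}$ over typical $\s,\tau$ with $q(\s,\tau)=D$. The $\G^{\otimes2}$-mass of these pairs is at most $(V_2/Z^x)^{2/x}$. For $J\subset D$, bound one of the two factors $e^{bX^J_{\s_J}}$ by $e^{b(ba_J+\eta)N}$. This yields
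\[
\E V_2^2\le\exp N\big(2F-s_b(D)+O(\eta)+o(1)\big).
\]
Taking $\eta$ small, \eqref{principle} shows that $\G^{\otimes2}(q=D)$ is exponentially small whenever $s_b(D)>0$.

As $s_b$ is submodular and nonnegative, its zeros are closed under intersection. If $i$ belongs to some zero, the smallest such zero $D$ has $\alpha(D)>0$, and we choose a macroscopic $J_i\subset D$. Otherwise we choose any macroscopic $J_i$. In both cases, every set which contains $i$ but not $J_i$ has $s_b>0$. This proves (b).
\end{proof}

We recall some facts on Poisson-Dirichlet laws \cite[Chapters 2--3]{pitman}, \cite{py}. Let $0\le\kappa<x<1$. Consider the random partition of $\N$ in which $r+1$ joins a given part of size $r_1$ of $\{1,\dots,r\}$ with probability $(r_1-x)/(r-\kappa)$. Its ranked frequencies have the law $PD(x,-\kappa)$; they are all positive and sum to one. If the partitions obtained by sampling from random discrete measures converge to this one, then the ranked masses converge in law to $PD(x,-\kappa)$. Finally, $PD(x,0)$ is the law of the normalization of $(\Gamma_l^{-1/x})_{l\geq1}$, where $\Gamma_1<\Gamma_2<\cdots$ is a Poisson process of rate one on $\R_+$.

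\begin{lem}\label{gg}
Let $0\le\kappa<x$. In regime {\em(H)}, $\bP_\kappa(q=\emptyset)\to1$. In regime {\em(L)}, for each $i\in C$:
\begin{enumerate}
\item[(a)] Under $\prob_\kappa$, the ranked masses of $\G^i$ converge in law to $PD(x,-\kappa)$.
\item[(b)] Let $\phi\in[0,1]$ be a function of $\s$ and of the disorder, whose partial derivatives in the variables $X^J_\rho$ are bounded by $\delta$. Then
\[
\big|\bE\big[\phi\,(\G^i(\s_i)-1+x)\big]\big|\le\delta/\beta+o(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{macro}(a) and \eqref{ibp} with $\Phi=1$,
\[
\bP_\kappa(J\subset q)\to\frac{1-x}{1-\kappa}\quad\text{for every macroscopic }J .
\]
In regime (H) this limit is zero, and Lemma \ref{macro}(b) gives the claim.

In regime (L), the inequality $s_b(C\setminus\{i\})\ge s_b(C)$ shows that $i$ lies in a macroscopic $J$. Up to an event of vanishing probability,
\[
\{J\subset q\}\subset\{i\in q\}\subset\{J_i\subset q\}.
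\]
The outer events have the same limiting probability, so all three coincide asymptotically. For bounded $\Phi$ we may therefore replace $J$ by $i$ in the last term of \eqref{ibp}, at the cost of an error $o(1)$. The left side is $b\,\bE_\kappa\Phi+o(1)$. The case $r=1$, $\kappa=0$ is (b). For (a), let $\Phi$ be the indicator that the values $\s^1_i,\dots,\s^r_i$ induce a given partition. In the limit, \eqref{ibp} is then the rule $(r_1-x)/(r-\kappa)$.
\end{proof}

A {\it box} is a set $\prod_{i\in C}\Lambda_i$ with $|\Lambda_i|=\lfloor M_i/r\rfloor$, for a fixed integer $r\geq2$. Boxes are {\it separated} if their sides are disjoint in every coordinate. The restrictions of $H$ to separated boxes are independent. The law of the block, tilted or not, is invariant under permutations of the values of each coordinate. Hence we may place separated boxes uniformly at random, independently of the disorder.

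Let $c_N$ be the median of $Z$. Let $m$ be the $e^{-1}$-quantile of $\max H$, that is, $\prob(\max_\s H_\s\le m)=e^{-1}$.

\begin{lem}\label{tight}
In both regimes $\log(Z/c_N)$ is tight, and $\E(Z/c_N)^\kappa$ is bounded for $0\le\kappa<x$. In regime {\em(H)}, $Z/c_N\to1$ in probability. In regime {\em(L)}, $\log c_N=\beta m+O(1)$, and the maximum of $H-m$ over $\Sigma_C$, or over any box, is tight.
\end{lem}

\begin{proof}
We first show that the Gibbs mass of a box is bounded below in $\prob_\kappa$-probability. In regime (H), place the box at random. Since $\bP_\kappa(q=\emptyset)\to1$, the first two moments show that its mass tends to $r^{-|C|}$.

In regime (L), a random $\Lambda_i$ contains one of the $R$ heaviest atoms of $\G^i$ with probability tending to $1-(1-1/r)^R$. By Lemma \ref{gg}(a), $\G^i(\Lambda_i)$ is then bounded below in probability. The restriction to $\{\s_i\in\Lambda_i\}$ is again a block in regime (L). Call its partition function $Z_1$ and its tilted law $\prob^1_\kappa$. For every event $E$,
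\[
\prob_\kappa(E,\ Z_1\ge\ep Z)\le\ep^{-\kappa}\,\prob^1_\kappa(E).
\]
So tightness under $\prob^1_\kappa$ implies tightness under $\prob_\kappa$, and we may restrict the coordinates one after the other.

Let $Z',Z''$ be the partition functions of two separated boxes. They are i.i.d.\ under $\prob$, and $\log(Z'/Z)$ and $\log(Z''/Z)$ are tight. Thus $\log Z'-\log Z''$ is tight. By symmetrization, $\log Z'$ is tight around its median, and hence so is $\log Z$. In regime (H), $Z'/Z$ and $Z''/Z$ tend to the same constant, and the same argument gives $Z/c_N\to1$.

Next choose $\ep$ with $\prob_\kappa(\min(Z',Z'')\ge\ep Z)\ge1/2$. For $z>0$, independence gives
\[
\tfrac12\ep^\kappa\,\E Z^\kappa\le\E\min(Z',Z'')^\kappa\le z^\kappa+\prob(Z>z)\,\E Z^\kappa .
\]
Take $z=Rc_N$, with $R$ so large that $\prob(Z>z)\le\ep^\kappa/4$. This proves the moment bound.

In regime (L), Lemma \ref{gg}(a) shows that each marginal $\G^i$ has most of its mass on a tight number of points. The same then holds for $\G$, so $\log Z-\beta\max H$ is tight. This also applies to the restriction to a box, and the last assertions follow.
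\end{proof}

In regime (L), for $b<\beta'<\beta$,
\begin{equation}\label{tail}
\sum_{\s:\,H_\s<m-R}e^{\beta(H_\s-m)}\le e^{-(\beta-\beta')R}\sum_\s e^{\beta'(H_\s-m)},
\end{equation}
and the last sum is tight. Thus the configurations with $H_\s\ge m-R$ are tight in number, have weights bounded below in probability, and carry nearly all the mass when $R$ is large. In particular, a property holds whp for Gibbs samples if and only if, for every $R$, it holds whp for all these configurations.

\subsection{Rare Values}

In this subsection the block is in regime (L).

\begin{df}
A set $\cQ$ of fields is {\em rare} if there are Borel sets $S^J=S^J_N\subset\R$ such that $\prob(W^J\in S^J)\to0$ for all $J\in\cQ$, while
\[
\bP\big(W^J_{\s_J}\in S^J\text{ for some }J\in\cQ\big)\to1 .
\]
The block is {\em cohesive} if, for every $\emptyset\ne D\subsetneq C$, the fields which meet both $D$ and $C\setminus D$ form a rare set.
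\end{df}

By the remark after \eqref{tail}, these notions do not depend on $\beta>b$.

\begin{lem}\label{rare}
A set $\cQ$ is rare in each of the following cases.
\begin{enumerate}
\item[(a)] It contains a macroscopic field.
\item[(b)] It contains no macroscopic field, and $m-m^{\cQ}-\sum_{J\in\cQ}Y^J\to\infty$ in probability. Here $m^\cQ$ is the quantile $m$ for the block with $\cQ$ erased.
\item[(c)] It contains a field with $a_J=0$ such that $e^{\theta Y^J}/\E e^{\theta Y^J}\to0$ in probability for some $0<\theta<b$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $S^J=[ba_JN/2,\infty)$, and use Lemma \ref{macro}(a) together with $\max_\rho|Y^J_\rho|/N\to0$.

(b) Put $t_N=m-m^\cQ-R_N$, where $R_N\to\infty$ so slowly that $\prob(\sum_\cQ Y^J\ge t_N)\to0$. Choose $p_N\to0$ such that $p_N^{|\cQ|}$ exceeds this probability. Choose $y^J$ with $\prob(Y^J>y^J)\le p_N\le\prob(Y^J\ge y^J)$. By independence, $\sum_\cQ y^J<t_N$. On the other hand, apply Lemma \ref{tight} to the block with and without $\cQ$. It shows that a Gibbs sample satisfies $\sum_\cQ Y^J_{\s_J}\ge t_N$ whp. So we may take $S^J=(y^J,\infty)$.

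(c) Write $Y=Y^J$. After subtracting a constant, which is $o(N)$, we may assume $\E e^{\theta Y}=1$. Then $Y\to-\infty$ in probability. We claim that for $R>0$,
\begin{equation}\label{exchange}
\limsup_N\bP(Y_{\s_J}\le-R)\le\frac{2}{e^{\theta R}-1}.
\end{equation}
Given this, take $S^J=(-R_N,\infty)$ with $R_N\to\infty$ slowly.

Pick $i\in J$, and let $J'=J_i$ and $a=a_{J'}$. Let $E_\s$ be the event
\[
X^{J'}_{\s_{J'}}\ge(\theta+b)aN/2,\qquad\G(\tau:\ \tau_J=\s_J,\ \tau_{J'}\ne\s_{J'})\le e^{-cN/2}.
\]
By Lemma \ref{macro}, $\bP(E_\s)\to1$. Let $\ep=\min\{c/(2\beta),(b-\theta)a\}$ and $0\le u\le\ep N$. Raise $Y_{\s_J}$ by $u$ and lower $X^{J'}_{\s_{J'}}$ by $u$. This leaves $H_\s$ unchanged, and it increases $H_\tau$ only if $\tau_J=\s_J$ and $\tau_{J'}\ne\s_{J'}$. On $E_\s$ it therefore at most doubles $Z$.

Fix $\s$ and all other variables. Write $\G(\s)=h(t,y)$, where $t=X^{J'}_{\s_{J'}}$ and $y=Y_{\s_J}$, and let $\varphi$ be the density of $t$. The function $h$ increases in $y$. Hence, on $E_\s\cap\{y\le-R\}$,
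\[
\varphi(t-u)\,h(t-u,u-R)\ge\varphi(t-u)\,h(t-u,y+u)\ge\tfrac12e^{\theta u}\varphi(t)\,h(t,y).
\]
Integrate over $t$. Integrate $y$ and $u-R$ independently against the law of $Y$, average over the other variables, and sum over $\s$. The left side gives at most $\sum_\s\E\G(\s)=1$, so
\[
1\ge\tfrac12\,\E\big[e^{\theta(Y+R)};\,0\le Y+R\le\ep N\big]\ \bP(E_\s,\ Y_{\s_J}\le-R).
\]
By Assumption \ref{small}, the expectation is at least $e^{\theta R}-1-o(1)$. This proves \eqref{exchange}.
\end{proof}

The next lemma replaces the counting of non-ultrametric pairs.

\begin{lem}\label{suppression}
Let $J$ be any field, $i\in J$, and $S=S_N$ a set with $\prob(W^J\in S)\to0$. Then
\[
\bP\big(W^J_{\s_J}\in S,\ i\in q,\ J\not\subset q\big)\to0 .
\]
\end{lem}

\begin{proof}
We may assume $|J|\ge2$. For $l\in J$ put
\[
\Delta_l=\G(\tau:\ \tau_l=\s_l,\ \tau_J\ne\s_J)=\G^l(\s_l)-\G^J(\s_J)>0 .
\]
We must show that $\bE[\Delta_i;W^J_{\s_J}\in S]\to0$. We first prove that one of the $\Delta_l$ is small on this event, and then that all of them are.

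For $\rho\in\Sigma_J$, let $E_\rho$ be the event that $\G(\tau_l=\rho_l\mid\tau_J\ne\rho)\ge\ep$ for all $l\in J$. It is independent of $W^J_\rho$. If it occurs, then either $\G^J(\rho)>1/2$, or $\G^l(\rho_l)\ge\ep/2$ for all $l\in J$. So at most $1+(2/\ep)^{|J|}$ of these events occur simultaneously. Since $\min_l\Delta_l\ge\ep$ implies $E_{\s_J}$,
\begin{equation}\label{one_small}
\begin{aligned}
\bP\big(W^J_{\s_J}\in S,\ \min_l\Delta_l\ge\ep\big)&\le\sum_\rho\prob(W^J_\rho\in S)\,\prob(E_\rho)\\
&\le\big(1+(2/\ep)^{|J|}\big)\prob(W^J\in S)\to0 .
\end{aligned}
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, with $|\chi'|\le2$. Put $\phi_l=\chi(L^{-1}\log\Delta_l)$. As $\Delta_l$ is a ratio of partition functions, the partial derivatives of $\log\Delta_l$ are bounded by $\beta$. Those of $\phi_l$ are thus bounded by $2\beta/L$. Since $\Delta_i-\Delta_l=\G^i(\s_i)-\G^l(\s_l)$, Lemma \ref{gg}(b), applied to $i$ and to $l$, gives
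\[
\bE[\phi_l\Delta_i]\le\bE[\phi_l\Delta_l]+4/L+o(1)\le e^{-L}+4/L+o(1).
\]
Moreover $\sum_l\phi_l\ge1$ unless $\min_l\Delta_l>e^{-2L}$. By \eqref{one_small} with $\ep=e^{-2L}$,
\[
\limsup_N\bE[\Delta_i;W^J_{\s_J}\in S]\le|J|\,(e^{-L}+4/L).
\]
Let $L\to\infty$.
\end{proof}

Freezing the outer coordinates in different ways produces {\it coupled copies} of a block. This means that, for each field, the copies are divided into groups. Copies in the same group share that field, and different groups have independent versions of it.

\begin{prop}\label{poisson}
Consider a fixed number of coupled copies of a cohesive block. Suppose that, for any two of them, the fields they do not share form a rare set. Then the ranked energies of the copies, minus $m$, converge jointly to independent Poisson processes of density $be^{-bt}dt$. Moreover, if the $R$ best configurations of each copy are put in one list, then whp any two entries differ in every coordinate.
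\end{prop}

\begin{proof}
{\it Step 1: one copy.} By cohesion and Lemma \ref{suppression},
\begin{equation}\label{all_or_none}
\bP(q\notin\{\emptyset,C\})\to0 .
\end{equation}
Hence the ranked masses of $\G$ have the same limit as those of $\G^i$, namely $PD(x,0)$. In particular the $R$ best configurations have weights bounded below in probability. By \eqref{all_or_none}, they differ whp in every coordinate.

By Lemma \ref{tight}, any subsequential limit $(w_l)$ of the ranked numbers $e^{\beta(H_\s-m)}$ has the form $w_l=T\,\Gamma_l^{-1/x}$, where $T=\lim_ll^{1/x}w_l\in(0,\infty)$ may be random. Place two separated boxes at random, with $r=2$. Since the best configurations differ everywhere, in the limit they are allocated independently, with probability $p=2^{-|C|}$ for each box. The two thinned sequences $(w'_l)$ and $(w''_l)$ are independent. By the law of large numbers,
\[
\lim_ll^{1/x}w'_l=p^{1/x}T=\lim_ll^{1/x}w''_l .
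\]
So $T$ is independent of itself, and hence constant. The definition of $m$ forces $T=1$. The limiting energies are thus $-b^{-1}\log\Gamma_l$, which is the stated Poisson process.

{\it Step 2: different copies share no coordinate.} Take two copies, with Gibbs measures $\G_1,\G_2$. Let $\cF$ be generated by their shared fields, and let $\cQ$ be the rare set of the other fields. For a random function $u$ on $\{1,\dots,M_i\}$ put $\|u\|^2=\E\sum_tu(t)^2$. Then
\[
\E\,\G_1\otimes\G_2(\s_i=\tau_i)=\big\|\E[\G^i_1\mid\cF]\big\|^2 .
\]
Let $u_J(t)=\G_1(\s_i=t,\ W^J_{\s_J}\in S^J)$, and let $\cF_J$ be generated by all fields of the first copy except $J$. By rarity and Jensen's inequality,
\[
\big\|\E[\G^i_1\mid\cF]\big\|\le\sum_{J\in\cQ}\big\|\E[u_J\mid\cF_J]\big\|+o(1).
\]
Let $H',H''$ be copies which share all fields except $J$, where they have independent versions $W',W''$. Then
\[
\big\|\E[u_J\mid\cF_J]\big\|^2=\E\,\G'\otimes\G''\big(\s_i=\tau_i,\ W'_{\s_J}\in S^J,\ W''_{\tau_J}\in S^J\big).
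\]
The pairs with $\s_J=\tau_J$ contribute at most $\E\G'(W''_{\s_J}\in S^J)=\prob(W^J\in S^J)\to0$. By Lemma \ref{tight}, it remains to show that
\[
V=\sum_{\s_i=\tau_i,\ \s_J\ne\tau_J}e^{\beta(H'_\s+H''_\tau-2m)}\to0\quad\text{in probability}.
\]
Build a third copy by choosing, for each $\rho$, either $W'_\rho$ or $W''_\rho$ according to a fair coin. Let $\tilde V$ be the part of $V$ in which the coins choose $W'$ at $\s_J$ and $W''$ at $\tau_J$. It is a sum over pairs of distinct configurations of the third copy which share a coordinate. So $\tilde V\to0$ in probability, by \eqref{all_or_none}. Given $H'$ and $H''$, the variable $\tilde V\in[0,V]$ has mean $V/4$, and so it is at least $V/8$ with probability at least $1/7$. Hence $V\to0$.

Thus $\E\,\G_1\otimes\G_2(\s_i=\tau_i)\to0$ for all $i$. With Step 1, this proves the last assertion of the proposition.

{\it Step 3: independence.} Let there be $r\geq2$ copies, and let $(\Pi_1,\dots,\Pi_r)$ be a joint subsequential limit. Place $r$ separated boxes at random, and restrict the $l$-th copy to the $l$-th box. These restrictions are independent. By Step 2, their joint limit is obtained by keeping each point of each $\Pi_l$ independently with probability $p=r^{-|C|}$. Therefore, for continuous $f_l:\R\to[0,1]$ of compact support and $0\le z\le p$,
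\[
\E\prod_l\prod_{t\in\Pi_l}(1-zf_l(t))=\prod_l\E\prod_{t\in\Pi_l}(1-zf_l(t)).
\]
Both sides are entire in $z$, because Poisson variables have all exponential moments. The identity at $z=1$ is the independence of the $\Pi_l$.
\end{proof}

\subsection{From Blocks to the Whole System}\label{gluing}

We return to the full model. Let $m_j$ be the quantile $m$ of the $j$-th level block. For $\rho\in\Sigma_{A_k}$ put
\[
\hat H^k_\rho=\sum_{J\subset A_k}W^J_{\rho_J}-\sum_{j\le k}m_j,\qquad\hat Z_k(\beta)=\sum_\rho e^{\beta\hat H^k_\rho},\qquad\hat Z_0=1 .
\]

\begin{lem}\label{levels}
The variables $\max\hat H^k$, and $\hat Z_k(\beta)$ for $\beta>\beta_k$, are tight. If $\beta_k<\beta\le\beta_{k+1}$, the total variation distance between the $A_k$-marginal of $\G_{\beta,N}$ and the Gibbs measure of $\hat H^k$ tends to zero in probability, and $\E\G_{\beta,N}^{\otimes2}(q_{12}\subset A_k)\to1$.
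\end{lem}

\begin{proof}
Choose $\kappa$ with $\beta_{k-1}<\kappa\beta<\beta_k$. Since $\kappa<1$, subadditivity and the moment bound of Lemma \ref{tight} give
\begin{equation}\label{fractional}
\E\big[\hat Z_k(\beta)^\kappa\mid\text{lower levels}\big]\le\const\cdot\hat Z_{k-1}(\kappa\beta).
\end{equation}
By induction $\hat Z_k(\beta)$ is tight, which also bounds the maximum from above. Maximizing one level after the other bounds it from below.

Now let $k<K$ and $\beta_k<\beta\le\beta_{k+1}$. With $\s_{A_k}=\rho$ frozen, the fields $J\not\subset A_k$ form a block in regime (H), independent of $\hat H^k$. Denote its partition function and Gibbs measure by $Z_\rho$ and $\G_\rho$. Take $\beta_k/\beta<\kappa<1$. By Lemma \ref{tight}, $\E|Z_\rho/c_N-1|^\kappa\to0$. Hence
\[
\E\Big[\Big(\sum_\rho e^{\beta\hat H^k_\rho}\,|Z_\rho/c_N-1|\Big)^\kappa\ \Big|\ \hat H^k\Big]\le o(1)\,\hat Z_k(\kappa\beta),
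\]
which proves the statement on total variation. We may thus sample the $A_k$-parts $\rho,\rho'$ of two replicas independently of the upper fields. For $i\notin A_k$, Cauchy-Schwarz and Lemma \ref{gg} give $\E\,\G_\rho\otimes\G_{\rho'}(\s_i=\tau_i)\le\E\,\G_\rho^{\otimes2}(\s_i=\tau_i)\to0$.
\end{proof}

Let $(\cC,\prec)$ be as in Section \ref{setting}, and let $\cW$ be a set of weak fields. Suppose that every $J\notin\cW$ meets a class $C(J)$ and is contained in $\bigcup_{C'\preceq C(J)}C'$. The fields with $C(J)=C$ form the {\it block of $C$}. For $C\subset B_j$, its function $s_{\beta_j}$ is the restriction of that of the level block. The values $s_{\beta_j}(C)\ge0$ add up to $s_{\beta_j}(B_j)=0$. So the block of $C$ is in regime (L) with $b=\beta_j$. Call its quantile $m^C$.

\begin{prop}\label{glue}
Suppose that the block of each class $C$ is cohesive. Suppose also that, for each immediate predecessor $C'$ of $C$, the fields of this block which meet $C'$ form a rare set. Let $m_N=\sum_Cm^C+\sum_{J\in\cW}\ell^J_N$. Then the extremal process converges to \eqref{decorated}, with the sum taken over $\cW$. For $\beta>\beta_K$ the convergence holds jointly with that of the partition function.
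\end{prop}

\begin{proof}
We may assume $\ell^J_N=0$. Label the configurations level by level. Let $\s(\bi)_C$ be the $i_C$-th best configuration of the block of $C$, when the lower coordinates are frozen at those of $\s(\bi)$. This depends only on $\bi_{\preceq C}$, and each configuration receives exactly one label.

Fix $R$ and consider labels with entries at most $R$. We claim that their block energies, minus $m^C$, converge jointly to the terms in \eqref{cascade}, and that whp
\begin{equation}\label{labels}
q(\s(\bi),\s(\bi'))=q(\bi,\bi').
\end{equation}
Assume this for the levels below $j$, condition on these levels, and let $C\subset B_j$. The values of $\bi_{\prec C}$ give coupled copies of the block of $C$, and there are finitely many possible couplings. If $\bi_{\prec C}\ne\bi'_{\prec C}$, then $\bi_{\preceq C'}\ne\bi'_{\preceq C'}$ for some immediate predecessor $C'$. By \eqref{labels}, the two frozen configurations differ everywhere on $C'$, so the two copies share no field which meets $C'$. Proposition \ref{poisson} therefore applies. Different classes of the same level use independent fields, and the claim follows.

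The weak fields are independent of the labelling. By \eqref{labels}, two labels use the same variable of $Y^J$ exactly when $\bi_{\bar J}=\bi'_{\bar J}$. So the numbers $H_{\s(\bi)}-m_N$ converge jointly to the $\zeta_\bi$.

It remains to control the other labels. Consider the model restricted to $A_j$, centered by $\sum_{C\subset A_j}m^C$. Let $T_j(R,\beta)$ be the part of its partition function which comes from labels with an entry above $R$. We show by induction that, for $\beta>\beta_j$ and $\ep>0$,
\begin{equation}\label{remainder}
\lim_{R\to\infty}\limsup_N\prob(T_j(R,\beta)>\ep)=0 .
\end{equation}
Since $T_j(R,\beta)^{1/\beta}$ decreases in $\beta$, we may take $\beta$ so close to $\beta_j$ that $\E e^{\beta Y^J}$ is bounded for the weak fields of level $j$. For a fixed lower configuration, average the centered partition function of level $j$ over these fields. The result is at most a constant times the product of the independent centered partition functions of the classes $C\subset B_j$.

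By Jensen's inequality and Lemma \ref{tight}, the centered partition function of level $j$ thus has a bounded moment of order $\kappa$, where $\beta_{j-1}<\kappa\beta<\beta_j$. Consider the labels with an entry above $R_0$ at a lower level. As in \eqref{fractional}, their contribution has conditional $\kappa$-th moment at most $\const\cdot T_{j-1}(R_0,\kappa\beta)$, which is small for large $R_0$. For each of the finitely many remaining lower labels, the same averaging and \eqref{tail} show that the entries above $R$ at level $j$ contribute little for large $R$. This proves \eqref{remainder}.

In particular $\sum_\bi e^{\beta\zeta_\bi}<\infty$ for $\beta>\beta_K$. The finite $\zeta_\bi$ are almost surely distinct. There are infinitely many of them, because the labels $(l,\dots,l)$ carry independent variables $U^J$. Together with \eqref{remainder}, this gives the convergence of the ranked array and of the partition function.
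\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{criterion}]
The case $\beta\le\beta_1$ is contained in Lemma \ref{gg}. The fields crossing a cut of level $j$ all have level $j$. For an open cut, Lemma \ref{levels}, applied with and without these fields, gives
\begin{equation}\label{shift}
d_N(\cQ)=m_j-m_j^\cQ+O(1).
\end{equation}
So (i) has the same meaning for the model and for its restriction to $A_k$. By Lemma \ref{levels}, so do (ii) and (iii). We may therefore assume $k=K$.

Suppose (i) holds. For every cut, $\cQ$ is rare in the level block: by Lemma \ref{rare}(a) if the cut is not open, and by \eqref{shift} and Lemma \ref{rare}(b) if it is open. Apply Proposition \ref{glue} to the chain of levels, with $\cW=\emptyset$. This gives (iii) and (iv). Clearly (iii) implies (ii).

Suppose (i) fails for an open cut $\{D,D'\}$ of level $j$. Along a subsequence there are $R$ and $p>0$ with
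\[
\prob\Big(\sum_{J\in\cQ}Y^J\ge d_N(\cQ)-R\Big)\ge p .
\]
Erase the fields of $\cQ$, and put $A=A_j\setminus(D\cup D')$. Choose $\rho\in\Sigma_A$ by maximizing level after level. With $\rho$ frozen, the remaining fields contained in $A_j$ but not in $A$ form two independent blocks, on $D$ and on $D'$. Each is in regime (L) and has a macroscopic field, so
\begin{equation}\label{strict}
\alpha(A\cup D)>\alpha(A),\qquad\alpha(A\cup D')>\alpha(A).
\end{equation}
Let $\omega_1,\omega_2$ maximize the first block in two separated boxes, and let $\omega_1',\omega_2'$ do the same for the second. Extend
\[
(\rho,\omega_1,\omega_1'),\qquad(\rho,\omega_1,\omega_2'),\qquad(\rho,\omega_2,\omega_1')
\]
to full configurations by maximizing each further level in three separated boxes. Their agreement sets are $q_{12}=A\cup D$, $q_{13}=A\cup D'$ and $q_{23}=A$. By \eqref{strict}, they violate the ultrametric inequality.

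By Lemmas \ref{tight} and \ref{levels}, their energies in the erased model differ from the median of its maximum by tight amounts. They were chosen independently of the erased fields. By Harris' inequality, with probability at least $p^3$ all three satisfy $\sum_{J\in\cQ}Y^J_{\s_J}\ge d_N(\cQ)-R$. Hence, for a large constant $R'$, with probability at least $p^3/2$ all three are within $R'$ of $\max H$. Since $\hat Z_K(\beta)$ is tight, with probability at least $p^3/4$ they have bounded ranks and Gibbs weights bounded below. So (ii) and (iv) fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By construction, every partition of a class $C$ into two nonempty sets is crossed by an active field of the block of $C$. Every immediate predecessor of $C$ also meets such a field. By Lemma \ref{rare}(a) and (c), Proposition \ref{glue} applies with $\cW$ the set of weak fields. For the other temperatures, apply it to the model on $A_k$ and use Lemma \ref{levels}.
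\end{proof}

\begin{proof}[Proof of Corollary \ref{gaussian}]
In the proof of Theorem \ref{criterion}, we deduced (iii) and (iv) from the rarity of the sets $\cQ$ alone. The first assertion therefore follows from Lemma \ref{rare}(c).

Suppose that all fields crossing an open cut of level $j$ are weak. Condition \eqref{bridged} is not affected by adding constants to them, so let $\ell^J_N=0$. For $\beta$ slightly above $\beta_j$, averaging the partition function of the level block over these fields gives at most a constant times that of the erased block. By Lemma \ref{tight} and \eqref{shift}, $d_N(\cQ)$ is bounded above. Since $\sum_\cQ U^J>-\infty$ with positive probability, \eqref{bridged} fails.

For the Gaussian statement, pass to subsequences along which every $v^J_N$ converges in $[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Apply Theorem \ref{limit}. In (a) the classes are $\{1\}\prec\{2\}$, and their blocks are REMs of variances $a_1N$ and $a_2N+v_N$. In (b) these classes are incomparable, and their blocks are REMs of variances $a_1N$ and $a_2N$. In (c) there is a single class.

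For $s$ of order $N$, the $e^{-1}$-quantile of the maximum of $2^{N/2}$ independent centered Gaussians of variance $s$ is $m(s)+o(1)$. Proposition \ref{glue} then gives the centerings, since $m(a_2N+v_N)-m(a_2N)\to\beta_2v/2$ in case (b). The failure of ultrametricity in (b) follows from Corollary \ref{gaussian}.
\end{proof}

\appendix
\section{Perturbations by Powers of the Overlap}

The appendix of \cite{ak} obtains the Parisi picture for systems with finitely many overlap values by adding all powers of the overlap. It needs a variance much larger than $N^{7/8}$, and holds for almost all values of the parameters. For the present models one power is enough, at any divergent variance and with no exceptional parameters. Normalize $\alpha(I)=1$.

\begin{prop}[Full Parisi Picture]
Let $c_p\ge0$ with $0<\sum_{p\ge2}c_p<\infty$, and let $v_N\to\infty$ with $v_N=o(N)$. Add to $X$ an independent centered Gaussian field of covariance $v_N\sum_{p\ge2}c_p\,\alpha(q(\s,\tau))^p$. Then statement (iv) of Theorem \ref{criterion} holds, and statement (iii) holds at every $\beta>\beta_1$.
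\end{prop}

\begin{proof}
Expanding the powers of $\alpha(q)=\sum_Ja_J\one\{J\subset q\}$ shows that the added field has the law of $\sum_JY^J_{\s_J}$, with Gaussian $Y^J$ of variance
\[
v^J_N=v_N\sum_{p\ge2}c_p\sum_{J_1\cup\dots\cup J_p=J}a_{J_1}\cdots a_{J_p}.
\]
Let $\{D,D'\}$ be a cut of level $j$. As seen in the proof of Lemma \ref{gg}, every coordinate of a level block lies in one of its macroscopic fields. So there are $J,J'\in\cP$ contained in $A_j$ which meet $D$ and $D'$ respectively. Then $J\cup J'$ crosses the cut and $v_N^{J\cup J'}\to\infty$. Corollary \ref{gaussian} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} L.-P. Arguin and N. Kistler, {\it Small perturbations of a spin glass system}, arXiv:0902.0294 (2009).

\bibitem{aronow} P. M. Aronow and P. Lopatto, {\it Overlap structure of mixed even $p$-spin models}, arXiv:2609.17442 (2026).

\bibitem{bokis} E. Bolthausen and N. Kistler, {\it On a nonhierarchical version of the generalized random energy model}, Ann. Appl. Probab. 16 (2006), 1--14.

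\bibitem{bokis_two} E. Bolthausen and N. Kistler, {\it On a nonhierarchical version of the generalized random energy model. II. Ultrametricity}, Stochastic Process. Appl. 119 (2009), 2357--2386.

\bibitem{bk} A. Bovier and I. Kurkova, {\it Derrida's generalised random energy models 1: models with finitely many hierarchies}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 439--480.

\bibitem{chatterjee} S. Chatterjee, {\it The Ghirlanda-Guerra identities without averaging}, arXiv:0911.4520 (2009).

\bibitem{gg} S. Ghirlanda and F. Guerra, {\it General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity}, J. Phys. A 31 (1998), 9149--9155.

\bibitem{hr} J. H\"usler and R.-D. Reiss, {\it Maxima of normal random vectors: between independence and complete dependence}, Statist. Probab. Lett. 7 (1989), 283--286.

\bibitem{panchenko} D. Panchenko, {\it The Parisi ultrametricity conjecture}, Ann. of Math. 177 (2013), 383--393.

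\bibitem{book} D. Panchenko, {\it The Sherrington-Kirkpatrick Model}, Springer (2013).

\bibitem{pitman} J. Pitman, {\it Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer (2006).

\bibitem{py} J. Pitman and M. Yor, {\it The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator}, Ann. Probab. 25 (1997), 855--900.

\bibitem{ruelle} D. Ruelle, {\it A mathematical reformulation of Derrida's REM and GREM}, Comm. Math. Phys. 108 (1987), 225--239.

\bibitem{talagrand} M. Talagrand, {\it Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis}, J. Stat. Phys. 126 (2007), 837--894.

\end{thebibliography}

\end{document}
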